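\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bfseries Submetries without a transnormal model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textsc{Abstract.} We construct a compact $4$-dimensional space which is the base of a submetry from a closed manifold with a $C^{1,1}$ Riemannian metric, but of no transnormal submetry from a complete Riemannian manifold. We also show that transnormality survives a collapse of the base. This answers two questions of Vitali Kapovitch and Alexander Lytchak, the first one in its version for general total spaces.
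\end{quote}

\section{Introduction}

A map $P:M\to Y$ from a complete Riemannian manifold to a metric space is a \emph{submetry} if it sends every ball $B_r(x)$ onto the ball $B_r(P(x))$ (cf.\ \cite{Ber,BG}). The fibers of $P$ then decompose $M$ into closed equidistant subsets, and the \emph{base} $Y$ is the space of these subsets. As in \cite{KL}, a Riemannian manifold is here a connected manifold whose curvature is locally bounded from both sides in the sense of Alexandrov. Every $C^{1,1}$ metric qualifies. This class is natural for the subject, since it contains the components of the regular fibers and of the strata of the base \cite{KL21,Lyt24}.

The fibers of a submetry need not be manifolds, as the distance function to a segment in the plane shows. One calls $P$ \emph{transnormal} if all its fibers are topological manifolds without boundary, possibly with components of different dimensions. Riemannian submersions are transnormal, and so are the quotient maps of proper isometric actions and of singular Riemannian foliations with closed leaves.

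The known structure theory of bases does not separate transnormal submetries from general ones. Any base has positive injectivity radius at each point and is stratified by manifolds \cite{KL}. The strata have locally bounded curvature \cite{Lyt24}, and they are smooth if $M$ is \cite{LW}. The submetries of $\R^2$ and $S^2$ onto $1$-dimensional spaces were recently classified in \cite{Suk}. Many of them are not transnormal, but their bases also occur for transnormal submetries, possibly with disconnected fibers. Kapovitch and Lytchak asked whether the two classes of bases coincide. They state the problem for round spheres in \cite[Question 1.10]{KL} and, immediately afterwards, for general manifolds. For general manifolds the answer is negative.

\begin{theorem}\label{main}
There exist a closed $8$-dimensional manifold $M$ with a $C^{1,1}$ Riemannian metric and a submetry $P:M\to Y$ with connected fibers onto a $4$-dimensional space, such that no complete Riemannian manifold admits a transnormal submetry onto $Y$.
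\end{theorem}

The excluded submetries may have total spaces of any dimension, and their fibers may be disconnected or non-compact. The obstruction is global: near each of its points $Y$ is an orbit space (Remark \ref{local}). Our metric on $M$ is smooth on an open dense set, but its curvature is discontinuous. We do not know whether there is an example with a $C^\infty$ metric, and we do not settle the version of the problem for round spheres.

The next question in the same list, \cite[Question 1.11]{KL}, concerns limits. Transnormality is preserved under Gromov--Hausdorff convergence with bounded curvature if neither the total spaces nor the bases collapse \cite[Cor.\ 12.6]{KL}. The question is whether the bases may be allowed to collapse. Here the answer is positive.

\begin{theorem}\label{limit}
Let $M_i$ be complete $n$-dimensional Riemannian manifolds with a common two-sided curvature bound. Suppose that transnormal submetries $P_i:M_i\to Y_i$ converge in the pointed Gromov--Hausdorff sense to a submetry $P:M\to Y$, where $M$ is an $n$-dimensional Riemannian manifold. Then $P$ is transnormal, whatever the dimension of $Y$.
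\end{theorem}

Together the two theorems give:

\begin{corollary}\label{alldim}
For every $m\geq4$ there is a submetry from a closed Riemannian manifold onto an $m$-dimensional space $Y_m$ which is not the base of any transnormal submetry from a complete Riemannian manifold. Nor is $Y_m$ a Gromov--Hausdorff limit of such bases, if their total spaces have a fixed dimension, a common two-sided curvature bound and a common positive lower bound on the injectivity radius.
\end{corollary}

Theorem \ref{main} rests on a parity count, for which we need some notation.

\begin{definition}
For $k\geq0$ let $\Lambda_k$ be the set of unit vectors in $\R^k\times[0,\infty)^2$, with the angular metric. Let $\Theta$ be $\Lambda_2$ with all distances halved. Thus $\Theta$ is a quarter of the $3$-sphere of curvature $4$. Its \emph{edge} is the circle $\Theta\cap(\R^2\times\{0\})$.
\end{definition}

\begin{proposition}\label{parity}
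Let $Q:S^n\to\Theta$ be a transnormal submetry from the unit sphere. Then $n=2l-1$ with $l$ even, and the fibers over the edge are great spheres of dimension $l-1$.
\end{proposition}

This should be compared with Radeschi's theorem that a singular Riemannian foliation of a sphere whose leaf space is a hemisphere of curvature $4$ comes from a Clifford system \cite[Prop.\ 4.1]{Rad}. The proposition implies that, over a cone on $\Theta$, a transnormal submetry has fibers of different dimensions along the two boundary faces. A general submetry can treat the two faces alike, because $\R^3$ contains two congruent, mutually polar half-planes. We use this symmetry to join the two faces by a tunnel.

In Section \ref{slices} we study slices of transnormal submetries, prove Proposition \ref{parity} and derive the obstruction. Section \ref{tunnels} contains the construction of the tunnel. Theorems \ref{main} and \ref{limit} and Corollary \ref{alldim} are proved in Section \ref{proofs}.

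\section{Slices of transnormal submetries}\label{slices}

Geodesics will be locally shortest curves of unit speed, and $S(V)$ will denote the unit sphere of a Euclidean space $V$. Let $P:M\to Y$ be a submetry from a complete Riemannian manifold, and set $m=\dim Y$. Every rectifiable curve in $Y$ has a \emph{horizontal} lift, that is, a lift of the same length, with any prescribed starting point. The \emph{stratum} $Y^j$ consists of the points whose tangent cone splits off $\R^j$ but not $\R^{j+1}$. We use the following results of \cite{KL}.

\begin{itemize}
\item[(A)] The stratum $Y^m$ is open, dense and convex. Over each component of each stratum, $P$ is a fiber bundle \cite[Theorems 1.2, 1.6, 1.7]{KL}.

\item[(B)] Each fiber $L=P^{-1}(y)$ has positive reach. More precisely, there is $r>0$ such that $\exp_y$ is a homeomorphism between the $r$-balls of $T_yY$ and $Y$, and the nearest point projection $\Pi:B_r(L)\to L$ is well defined and continuous. For $x\in L$, a unit vector $h$ normal to $L$ at $x$ and $0\leq t<r$, one has $P(\exp_x th)=\exp_y(t\,D_xP(h))$ \cite[Theorems 1.1, 1.3 and Section 7]{KL}.
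\end{itemize}

If $P$ is transnormal, its fibers are $C^{1,1}$ submanifolds \cite[Theorem 1.9]{KL}. We then write $\nu_x$ for the normal space at $x$ of the fiber through $x$, and
\[
c(x):=\dim\nu_x .
\]
In this case the following also hold.

\begin{itemize}
\item[(C)] The differential $D_xP$ restricts to a transnormal submetry
\[
P_x:S(\nu_x)\to\Sigma_{P(x)}Y
\]
onto the space of directions \cite[Sections 5 and 12]{KL}. We call $P_x$ the \emph{slice} at $x$.

\item[(D)] If $r$ in (B) is small enough, $\Pi$ restricts to a fiber bundle $L'\to L$ on each fiber $L'\subset B_r(L)$ \cite[Sections 1.2 and 12]{KL}.

\item[(E)] A geodesic which starts horizontally stays horizontal. If the images under $P$ of two such geodesics agree on an initial interval, they agree for all times \cite[Theorem 1.9, Prop.\ 12.7]{KL}.
\end{itemize}

The slice at a point determines the codimensions of the nearby fibers.

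\begin{lemma}\label{dimension}
Let $P$ be transnormal, $x\in M$ and $h\in S(\nu_x)$. Let $d$ be the dimension at $h$ of the fiber of $P_x$ through $h$. Then, for all small $t>0$,
\[
c(\exp_x th)=c(x)-d .
\]
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be the fibers through $x$ and $z=\exp_x th$. By (B), the map $h'\mapsto\exp_x th'$ identifies the fiber of $P_x$ through $h$ with the fiber of $\Pi:L'\to L$ over $x$. Hence (D) gives $\dim_zL'=\dim_xL+d$.
\end{proof}

The next two lemmas turn a splitting of the base into an orthogonal splitting of the vector space. For orbit spaces this principle is found in \cite[Section 5]{GL} and \cite[Lemma 2.2]{PP}. The argument with dual convex sets goes back to \cite{GG}.

\begin{lemma}\label{dual}
Let $Q:S(V)\to X$ be a transnormal submetry. Let $q,q'\in X$ satisfy $d(q,p)+d(p,q')=\pi/2$ for all $p\in X$. Then there is an orthogonal splitting $V=E\oplus E'$ with $Q^{-1}(q)=S(E)$ and $Q^{-1}(q')=S(E')$.
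\end{lemma}

\begin{proof}
Put $L=Q^{-1}(q)$ and $L'=Q^{-1}(q')$. Each of these is the set of all points at distance at least $\pi/2$ from the other. So the cones $E,E'\subset V$ over $L,L'$ are polar to each other, and in particular convex.

Let $v\in L'$, and let $u\in L$ be a nearest point. Then $v$ is orthogonal to $u$ and to the vector space $T_uL$. If $u'\in L$ and $u'\neq\pm u$, the shortest arc from $u$ to $u'$ lies in $L$. Thus $L\subset\R u+T_uL$, and $v$ is orthogonal to $E$. We have shown that $E'\subset E^\perp$. The opposite inclusion holds for any polar cone, so $E'=E^\perp$ is a subspace. Its polar cone $E$ is then $(E')^\perp$.
\end{proof}

\begin{lemma}\label{corner}
Let $Q:S(V)\to\Lambda_k$ be a transnormal submetry. Then there is an orthogonal splitting $V=\R^k\oplus N_1\oplus N_2$ with $N_1,N_2\neq0$ and
\[
Q(v_0+v_1+v_2)=(v_0,|v_1|,|v_2|).
\]
\end{lemma}

\begin{proof}
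The identity $d(Q(v),b)=d(v,Q^{-1}(b))$ reads
\begin{equation}\label{support}
\langle Q(v),b\rangle=\max\{\langle v,w\rangle : Q(w)=b\}.
\end{equation}
Let $e_1,\dots,e_{k+2}$ be the standard basis. For $j\leq k$, the fibers over $e_j$ and $-e_j$ are at distance $\pi$, so they are single points $w_j$ and $-w_j$. By (\ref{support}) the $j$-th coordinate of $Q(v)$ is $\langle v,w_j\rangle$. In particular the $w_j$ are orthonormal.

Let $V'$ be their orthogonal complement. Then $S(V')$ is the preimage of the arc $\Lambda_0$ from $e_{k+1}$ to $e_{k+2}$, and $Q:S(V')\to\Lambda_0$ is a transnormal submetry. Lemma \ref{dual} gives $V'=N_1\oplus N_2$ with $Q^{-1}(e_{k+i})=S(N_i)$. By (\ref{support}) the last two coordinates of $Q(v)$ are $|v_1|$ and $|v_2|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parity}]
Write $S^n=S(V)$, and let $q$ be any point of the edge. After a rotation of $\R^2$ we may assume that $q=(1,0,0,0)$. Lemma \ref{dual} applies to $q$ and $-q$, so their fibers are $S(E)$ and $S(E')$, where $V=E\oplus E'$. We must show that $E$ and $E'$ have the same even dimension.

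Let $u\in S(E)$ and $v\in S(E')$. The quarter circle from $u$ to $v$ is mapped to a shortest path from $q$ to $-q$. Hence
\[
Q(\cos t\,u+\sin t\,v)=(\cos2t,\ \sin2t\;R(u,v)),\qquad 0\leq t\leq\pi/2,
\]
for a map $R:S(E)\times S(E')\to\Lambda_1$. Taking $t=\pi/4$ shows that $R$ is continuous. The normal space of $S(E)$ at $u$ is $E'$, and $R(u,\cdot)$ is the slice of $Q$ at $u$. By (C) and Lemma \ref{corner} there is an orthogonal splitting
\begin{equation}\label{splitting}
E'=\R w(u)\oplus N_1(u)\oplus N_2(u),\qquad
R(u,v)=(\langle v,w(u)\rangle,|v_1|,|v_2|),
\end{equation}
with $|w(u)|=1$ and $N_i(u)\neq0$. Since $R$ is continuous, the vector $w(u)$ and the quadratic forms $v\mapsto|v_i|^2$ depend continuously on $u$. Hence so do the subspaces $N_i(u)$.

Now $v=w(u)$ holds if and only if $R(u,v)=(1,0,0)$. For fixed $v$ this equation has exactly one solution $u$, by Lemma \ref{corner} applied to the slice $R(\cdot,v)$ of $Q$ at $v$. So $w:S(E)\to S(E')$ is a homeomorphism. Therefore $\dim E=\dim E'=:l$, and $l\geq3$ by (\ref{splitting}).

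Through $w$, formula (\ref{splitting}) writes the tangent bundle of $S^{l-1}=S(E')$ as a sum of two subbundles $N_1,N_2$ of positive rank. They are orientable, as $S^{l-1}$ is simply connected. Their Euler classes vanish, since their ranks lie strictly between $0$ and $l-1$. Thus the Euler characteristic of $S^{l-1}$ is zero, and $l$ is even.
\end{proof}

We can now formulate the obstruction.

\begin{proposition}\label{obstruction}
Let $Y$ be a $4$-dimensional base of a submetry. Assume that
\begin{itemize}
\item[(i)] some point $o\in Y$ has a neighborhood isometric to a neighborhood of the vertex in the Euclidean cone over $\Theta$;
\item[(ii)] $Y^4$ is simply connected;
\item[(iii)] $Y^3$ is connected.
\end{itemize}
Then no complete Riemannian manifold admits a transnormal submetry onto $Y$.
\end{proposition}

\begin{proof}
Suppose that $P:M\to Y$ is such a submetry. Call a connected component of $P^{-1}(Y^4)$ a \emph{chamber}. We first claim that, for every chamber $\cC$, the function $c$ is constant on $\overline{\cC}\cap P^{-1}(Y^3)$.

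For $y\in Y$ put $\cC_y=\overline{\cC}\cap P^{-1}(y)$. If $y\in Y^4$, then $\cC_y$ is non-empty and connected, by (A), assumption (ii) and the homotopy sequence of a bundle. Since $Y^4$ is convex, a horizontal lift of a shortest path between two of its points stays in one chamber. As $Y^4$ is dense and $M$ is complete, we may pass to limits. We obtain, for all $y,y'\in Y$:
\begin{equation}\label{equidistant}
\text{every point of $\cC_y$ has distance $d(y,y')$ from some point of $\cC_{y'}$.}
\end{equation}
Let $y\in Y^3$, and take $y'\in Y^4$ close to $y$. By (\ref{equidistant}) and (B), the nearest point projection onto $P^{-1}(y)$ maps $\cC_{y'}$ continuously onto $\cC_y$. So $\cC_y$ is connected, and $c$ takes a single value $c_y$ on it. The function $c$ is locally constant on $P^{-1}(Y^3)$, because $P$ is a fiber bundle there. By (\ref{equidistant}), $c_y$ is then a locally constant function of $y\in Y^3$. The claim now follows from (iii).

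Take $x\in P^{-1}(o)$. Its slice is a transnormal submetry onto $\Theta$, so Proposition \ref{parity} gives $c(x)=2l$ with $l$ even. Let $h\in S(\nu_x)$ lie over the edge, and put $z=\exp_x th$ for a small $t>0$. By Lemma \ref{dimension},
\[
c(z)=2l-(l-1)=l+1
\]
is odd.

Near $P(z)$ the space $Y$ is the quotient of a smooth Riemannian $4$-manifold by two commuting reflections which fix $P(z)$. Its space of directions at $P(z)$ is therefore $\Lambda_2$. Lemma \ref{corner}, applied to the slice at $z$, gives $\nu_z=\R^2\oplus N_1\oplus N_2$. Choose unit vectors $v_i\in N_i$ and a small $s>0$, and consider the curve
\[
\theta\mapsto\exp_z\bigl(s(\cos\theta\,v_1+\sin\theta\,v_2)\bigr),\qquad 0\leq\theta\leq\pi/2 .
\]
By (B) its endpoints lie over $Y^3$, while its interior lies over $Y^4$ and hence in a single chamber. So $c$ has the same value at the two endpoints. By Lemma \ref{dimension} these values are $c(z)-\dim N_1+1$ and $c(z)-\dim N_2+1$. Thus $\dim N_1=\dim N_2$, and $c(z)=2+2\dim N_1$ is even. This is a contradiction.
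\end{proof}

\section{Tunnels}\label{tunnels}

In this section we show how to join two boundary faces of a base by a compactly supported modification. We use two elementary observations.

\begin{remark}\label{sections}
Let $P$ be a map of length spaces which does not increase lengths. Suppose that every point lies in a \emph{section}, by which we mean a subset that $P$ maps onto the target by a length-preserving homeomorphism. Then $P$ is a submetry, since curves can be lifted to sections. Recall also that a local submetry from a compact length space onto a length space is a submetry \cite[Cor.\ 2.9]{KL}.
\end{remark}

\begin{remark}\label{gluing}
Glue two smooth Riemannian manifolds with totally geodesic boundaries by an isometry of the boundaries. Fermi coordinates along the seam define a smooth structure on the union. In these coordinates the metric is $dr^2+g_r$, where $g_r$ is smooth for $r\geq0$ and for $r\leq0$, and both one-sided derivatives $\partial_rg_r$ vanish at $r=0$. So the glued metric is $C^{1,1}$. Wherever the two metrics are restrictions of one smooth metric, this smooth structure is the given one.
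\end{remark}

Put $I=[0,\pi/2]$. We parametrize the hemispheres $H_\pm=\{\pm x_3\geq0\}$ of the unit sphere $S^2$ by
\[
\begin{array}{ll}
(\sin t\cos s,\ \varepsilon\cos t,\ \sin t\sin s)&\text{on }H_+,\\[2pt]
(\varepsilon\sin t,\ \cos t\cos s,\ -\cos t\sin s)&\text{on }H_-,
\end{array}
\]
where $t\in I$, $s\in[0,\pi]$ and $\varepsilon=\pm1$. On the equator both formulas give $\sin t=|x_1|$. So $t$ defines a continuous function $\rho:S^2\to I$. Its extreme fibers are the half circles
\[
\rho^{-1}(0)=\{x_1=0,\ x_3\leq0\},\qquad \rho^{-1}(\pi/2)=\{x_2=0,\ x_3\geq0\}.
\]
Every other fiber is a single closed curve made of four arcs, which lie alternately in $H_+$ and $H_-$. The curves on which $s$ and $\varepsilon$ are constant will be called \emph{meridians}. They are quarters of great circles, and they cover $S^2$.

The function $\rho$ is the case $k=2$ of the submetries in \cite[Theorem 2]{Suk}, and its middle fiber is one of the sphere-filling curves of \cite{GM}. We need to deform the round metric while keeping $\rho$ a submetry.

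\begin{definition}
A \emph{profile} is a smooth function $\varphi$ on $I$ which is positive on $(0,\pi/2]$ and equals $\sin t$ near both endpoints. The associated metric $g_\varphi$ on $S^2$ is
\[
dt^2+\varphi(t)^2ds^2\quad\text{on }H_+,\qquad
dt^2+\varphi(\pi/2-t)^2ds^2\quad\text{on }H_- .
\]
We write $S_\varphi$ for the resulting surface.
\end{definition}

For $\varphi=\sin$ this is the round metric. Every $g_\varphi$ is round near the two extreme fibers of $\rho$.

\begin{lemma}\label{family}
Let $(D,g_D)$ be a smooth Riemannian manifold, $\chi:D\to[0,1]$ a smooth function and $\psi$ a profile. For $b\in D$ put $\varphi_b=(1-\chi(b))\sin+\chi(b)\psi$. Then $g_D+g_{\varphi_b}$ is a $C^{1,1}$ metric on $D\times S^2$, for the smooth structure of Remark \ref{gluing}. With this metric, $\id\times\rho$ is a submetry onto the Riemannian product $D\times I$.
\end{lemma}

\begin{proof}
The metric is smooth on each of the halves $D\times H_\pm$, and both halves induce the metric $g_D+dt^2$ on the common boundary. Near the extreme fibers the metric is the product with the round sphere, so the boundary is totally geodesic there. Elsewhere the boundary is a level set of $s$ for a metric of the form $g_D+dt^2+f(b,t)^2ds^2$, and such level sets are totally geodesic. Thus Remark \ref{gluing} applies. The map $\id\times\rho$ does not increase lengths, and the product of $D$ with any meridian is a section.
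\end{proof}

From now on we fix a profile $\psi$ which is constant on $J=[\pi/6,\pi/3]$, and we set $\lambda=\pi\psi(\pi/4)$. The subset $\rho^{-1}(J)$ of $S_\psi$ consists of four flat rectangles glued cyclically. Hence it is a smooth flat cylinder $J\times T$, where $T=\R/4\lambda\Z$. We use coordinates $(t,\vartheta)$ on it.

\begin{lemma}\label{symmetry}
The surface $S_\psi$ has an isometry $\sigma$ with $\rho\circ\sigma=\pi/2-\rho$. For a suitable orientation of $T$, it acts on the cylinder by
\[
\sigma(t,\vartheta)=(\pi/2-t,\ \vartheta+\lambda).
\]
\end{lemma}

\begin{proof}
Let $\sigma(x_1,x_2,x_3)=(-x_2,x_1,-x_3)$. This map interchanges $H_+$ and $H_-$, replaces $t$ by $\pi/2-t$, and replaces $s$ by $s$ or $\pi-s$. So it preserves $g_\psi$. It permutes cyclically the four points in which the circle $\rho^{-1}(\pi/4)$ meets the equator. An isometry of order four of a circle is a rotation by a quarter turn.
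\end{proof}

Thus the two caps of $S_\psi$ are isometric, and their attaching maps to the cylinder differ by a rotation. This rotation can be undone gradually along a tunnel.

\begin{proposition}\label{tunnel}
Let $D$ be an open $3$-ball with a smooth Riemannian metric, and let $b_0\in D$. There exist a $5$-manifold $W$ without boundary with a $C^{1,1}$ metric, a smooth Riemannian $4$-manifold with boundary $X$, and a proper local submetry $W\to X$ with the following properties.
\begin{itemize}
\item[(i)] As a manifold, $X$ arises from $D\times I$ by removing an open tubular neighborhood of $\{b_0\}\times I$ and rounding the corners.
\item[(ii)] Outside compact sets, the map and the metrics agree with those of $\id\times\rho:D\times S^2\to D\times I$, where $S^2$ is round.
\item[(iii)] The fibers are circles over the interior of $X$ and closed arcs over $\partial X$.
\end{itemize}
\end{proposition}

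\begin{proof}
Apply Lemma \ref{family} with a compactly supported $\chi$ which equals $1$ on a smaller ball around $b_0$. Over that ball we obtain the product with $S_\psi$. It therefore suffices to prove the statement with $S_\psi$ in place of $S^2$ in (ii). Put $a=\pi/6$.

We begin with the base. Remove from $D\times J$ an open tubular neighborhood of $\{b_0\}\times J$, and round the corners. The resulting manifold $X'$ has connected boundary $F$. Outside a compact set, $F$ consists of a \emph{lower end} in $D\times\{\pi/6\}$ and an \emph{upper end} in $D\times\{\pi/3\}$. Choose a smooth metric $g$ on $X'$ which is the original one outside a compact set, and which is a product $g_F+dt^2$ on a thin collar $F\times[a,a+2\delta)$ of $F=F\times\{a\}$. We take $a+2\delta<\pi/4$. Let $X$ be the union of $X'$ and the Riemannian product $F\times[0,a]$. Then $X$ is smooth, satisfies (i), and equals $D\times I$ outside a compact set.

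Next choose a smooth function $\omega:F\to\R$ which, outside a compact set, equals $0$ on the lower end and $\lambda$ on the upper end. Then $d\omega$ has compact support. Multiplying it by a cut-off function of $t$, we get a compactly supported smooth $1$-form $\alpha$ on $X'$ with $\alpha=d\omega$ on $F\times[a,a+\delta)$.

Let $\Delta=\{\rho<a+\delta\}\subset S_\psi$. Consider the two Riemannian manifolds
\[
\bigl(F\times\Delta,\ g_F+g_\psi\bigr),\qquad
\bigl((X'\setminus F)\times T,\ g+(d\vartheta-\alpha)^2\bigr).
\]
Each contains $F\times(a,a+\delta)\times T$ as an open subset. Glue the first to the second along this subset by
\[
(p,t,\vartheta)\mapsto(p,t,\vartheta+\omega(p)).
\]
Since $\alpha=d\omega$ there, the gluing map is a smooth isometry. We obtain a manifold $W$ with a $C^{1,1}$ metric.

Define $W\to X$ as $\id\times\rho$ on the first piece and as the projection on the second. On the first piece this is a submetry, with sections given by the meridians. On the second it is a Riemannian submersion. So the map is a proper local submetry, and (iii) holds.

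It remains to check (ii). Outside a compact set we have $\alpha=0$, and $\omega$ is locally constant. There $W$ is the product of a subset of $D$ with a surface, which consists of the cylinder and two copies of $\Delta$. The lower copy is attached by the identity, and the upper one by $(t,\vartheta)\mapsto(\pi/2-t,\vartheta+\lambda)$. By Lemma \ref{symmetry} this surface is $S_\psi$, and its map to $I$ is $\rho$.
\end{proof}

\section{Proof of the main results}\label{proofs}

We first compose $\rho$ with the Hopf map, in the manner of the composed foliations of \cite{Rad}, and then insert a tunnel.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be a smooth function on $[0,3]$, positive in the interior, with $f(r)=r$ for $r\leq1$ and $f(r)=3-r$ for $r\geq2$. The warped product $M_0=[0,3]\times_fS^7$ is a smooth Riemannian $8$-sphere. The Hopf action of $\Sp(1)$ on $S^7$ induces an isometric action on $M_0$, which is free away from the two poles. Its quotient is $Z_0=[0,3]\times_{f/2}S^4$.

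Define $\mu:\R^3\to[0,\infty)^2$ by
\[
\mu(sx)=s\,(\cos\rho(x),\sin\rho(x)),\qquad s\geq0,\ x\in S^2 .
\]
Regard $S^4$ as the unit sphere of $\R^2\times\R^3$. The map $(a,x)\mapsto(a,\mu(x))$ sends $S^4$ onto $\Lambda_2$, and so it induces a map
\[
Z_0\to Y_0:=[0,3]\times_f\Theta .
\]
This map does not increase lengths. Restricting $x$ to the planar quadrant spanned by a meridian gives a section. By Remark \ref{sections} the map is a submetry.

Let $B=(0,3)\times\{a\in\R^2:|a|<1\}$, an open $3$-ball. The part of $Z_0$ off the poles where $x\neq0$ is a warped product $B\times_\beta S^2$, for a smooth metric on $B$ and
\[
\beta(r,a)=\tfrac12f(r)\sqrt{1-|a|^2}.
\]
On this part our map is $\id\times\rho:B\times_\beta S^2\to B\times_\beta I$.

Choose open balls $D$ and $D'$, with $D$ relatively compact in $D'$ and $D'$ relatively compact in $B$. Change $\beta$ on a compact subset of $D'$ to a positive smooth function which equals $1$ on $D$. This yields new spaces $Z_1$ and $Y_1$. The same sections as before show that $Z_1\to Y_1$ is a submetry.

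We adapt the metric of $M_0$ to this change. The principal $\Sp(1)$-bundle over $D'\times S^2$ is trivial, since $\Sp(1)$ is simply connected. An invariant metric on it amounts to a metric on the quotient, a connection, and an inner product on the adjoint bundle. Each of these can be changed by means of a cut-off function. Hence there is a smooth invariant metric, equal to the old one outside a compact subset of this bundle, with two properties: its quotient is $Z_1$, and over $D\times S^2$ it is the Riemannian product $D\times S^2\times S^3$. Call the resulting manifold $M_1$. The composition $M_1\to Z_1\to Y_1$ is a submetry.

Now let $W\to X$ be given by Proposition \ref{tunnel}. Replace $D\times S^2\times S^3\subset M_1$ by $W\times S^3$, and replace $D\times I\subset Y_1$ by $X$. We obtain a closed connected $8$-manifold $M$ with a $C^{1,1}$ metric, a compact length space $Y$, and a surjective local submetry $P:M\to Y$. By Remark \ref{sections}, $P$ is a submetry. Each fiber is a point, a sphere $S^3$, or an $S^3$-bundle over an arc or a circle. So the fibers are connected.

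We check the hypotheses of Proposition \ref{obstruction}. Near either pole, $Y$ agrees with the cone over $\Theta$. The poles form $Y^0$, and the product of $(0,3)$ with the edge forms $Y^2$. The rest of $Y$ is $B\times I$ with a tubular neighborhood of $\{b_0\}\times I$ removed. Its interior $Y^4$ is homotopy equivalent to $B\setminus\{b_0\}$, hence to $S^2$, and so it is simply connected. Its boundary $Y^3$ is the connected sum of $B\times\{0\}$ and $B\times\{\pi/2\}$, and so it is connected. Proposition \ref{obstruction} finishes the proof.
\end{proof}

\begin{remark}\label{local}
Away from the poles, $Y$ is a smooth Riemannian orbifold. The cone over $\Theta$ is the orbit space $\mathbb{H}^2/G$, where $G$ is generated by the Hopf group $\Sp(1)$ and the preimage of $\mathrm{O}(2)\subset\mathrm{SO}(3)\subset\mathrm{SO}(5)$ in $\Sp(2)=\mathrm{Spin}(5)$. So $Y$ is locally an orbit space. Before the tunnel is inserted, $Y_1=Z_1/\mathrm{O}(2)$ is even globally the base of a transnormal submetry from $M_1$.
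\end{remark}

We turn to limits. Three facts about a subset $L$ of positive reach are needed; see \cite{KL21,Lyt24} for their validity in manifolds with locally bounded curvature.
\begin{itemize}
\item A unit vector $v$ at $x\in L$ lies in the normal cone of $L$ if and only if $d(\exp_x tv,L)=t$ for all small $t>0$.
\item Some non-empty open subset of $L$ is a $C^{1,1}$ submanifold \cite[Theorem 7.5]{RZ}.
\item If all normal cones of $L$ are vector spaces, then $L$ is a $C^{1,1}$ submanifold \cite[Prop.\ 1.4]{Lyt05}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $L=P^{-1}(y)$ be a fiber, and let $v$ be a unit vector in its normal cone at a point $x$. Since this cone is convex, it suffices to show that it contains $-v$.

Choose $\tilde x\in L$ near which $L$ is a submanifold. Take $\varepsilon>0$ smaller than the injectivity radius of $M$ at $x$ and than the number $r$ in (B). The point $p=\exp_x\varepsilon v$ has distance $\varepsilon$ from $L$. Since the fibers are equidistant, the fiber through $p$ contains a point $\tilde p$ with $d(\tilde p,\tilde x)=\varepsilon$. The unique nearest points of $L$ to $p$ and $\tilde p$ are $x$ and $\tilde x$.

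Choose $y_i,b_i\in Y_i$ converging to $y$ and $P(p)$ respectively. Under convergence of submetries the fibers converge as well \cite[Section 2]{KL}. So there are $p_i,\tilde p_i\in P_i^{-1}(b_i)$ converging to $p$ and $\tilde p$. Fix a shortest path from $b_i$ to $y_i$, and lift it horizontally with the starting points $p_i$ and $\tilde p_i$. Extend the lifts to geodesics $\gamma_i,\tilde\gamma_i:[0,\infty)\to M_i$. By (E),
\[
P_i\circ\gamma_i=P_i\circ\tilde\gamma_i .
\]

The $M_i$ have bounded curvature and do not collapse, so their injectivity radii are uniformly bounded below on bounded sets. After passing to a subsequence, $\gamma_i$ and $\tilde\gamma_i$ therefore converge to geodesics $\gamma$ and $\tilde\gamma$ of $M$. These start at $p$ and $\tilde p$, reach $L$ at time $\varepsilon$, and satisfy $P\circ\gamma=P\circ\tilde\gamma$. Hence
\[
\gamma(\varepsilon)=x,\qquad \gamma'(\varepsilon)=-v,\qquad \tilde\gamma(\varepsilon)=\tilde x .
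\]
The normal cone at $\tilde x$ is a vector space. It contains $-\tilde\gamma'(\varepsilon)$, and so it contains $\tilde\gamma'(\varepsilon)$. For small $t>0$ we conclude that
\[
d(\gamma(\varepsilon+t),L)=d(P(\gamma(\varepsilon+t)),y)=d(\tilde\gamma(\varepsilon+t),L)=t .
\]
Thus $-v$ is normal to $L$ at $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alldim}]
Let $P:M\to Y$ be as in Theorem \ref{main}, let $K$ be a flat torus of dimension $m-4$, and put $Y_m=Y\times K$. This is the base of the submetry $P\times\id$ from $M\times K$.

Suppose that $Q:N\to Y_m$ is a transnormal submetry, with $N$ complete. Its composition with the projection to $Y$ is a submetry. Each set $\{y\}\times K$ lies in one component of a stratum of $Y_m$. By (A), its preimage under $Q$ is a bundle over $K$ with manifold fibers, and hence a topological manifold. So the composition is transnormal, which contradicts Theorem \ref{main}.

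Finally, suppose that $Y_m$ is a limit of bases of transnormal submetries whose total spaces satisfy the stated bounds. After a choice of base points, a subsequence of the total spaces converges to a complete manifold $N$ of the same dimension, with the same curvature bounds in the sense of Alexandrov. Along a further subsequence, the submetries converge to a submetry $N\to Y_m$ \cite[Section 2]{KL}. By Theorem \ref{limit} it is transnormal, which we have just excluded.
\end{proof}

\end{document}
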